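# Hidden Observables in Spin Orbit and Hyperfine Simulators with Two Species of Atoms in a Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species of ultracold bosons in a ring behave as two coupled collective spins. Complete sets of commuting observables have been found for the linear and quadratic parts of their Hamiltonian separately. We treat the full Hamiltonian, with unequal interactions, species-selective lattices and rotation, and determine when it has an additional conserved observable of any polynomial degree. With two or more atoms in the second species, this happens only on a known Richardson-Gaudin family. With a single atom, the configuration that simulates spin-orbit coupling, we find infinitely many further cases. For equal interactions they occur at the lattice depth ratios $3,7,13,\dots,n^2+n+1,\dots$. We construct the hidden observables, show how they label the spectrum, and prove that the list is exhaustive.

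## I. Introduction

Atomic levels are labelled by a complete set of commuting observables (CSCO), and a basic question about coupled angular momenta is whether such labels survive an external field. Two species of bosons in a ring realize a pair of angular momenta with adjustable couplings [1]. Brattley, Opatrný and Das [2] obtained a CSCO for the linear part of the Hamiltonian and, at equal interaction strengths, another for the quadratic part. They showed that one atom of the second species simulates spin-orbit coupling, and that more atoms simulate hyperfine structure. Their analysis leaves open whether a CSCO exists when the lattice and the interactions act together.

One sufficient condition follows from the theory of Richardson-Gaudin magnets, whose quadratic charges persist in suitable transverse fields [3–5]. Central spin models with XX coupling to a noninteracting bath have related charges [6,7]. For a similar two-spin model without fields, a systematic search was made for invariants of degree two, with higher degrees left open [8,9].

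Here we settle the question for the ring in every degree. The answer includes an infinite family of conserved operators of unbounded degree, which to our knowledge is new.

This family has two close relatives. The asymmetric quantum Rabi model has a hidden symmetry at integer bias, whose square is a polynomial in the Hamiltonian [10,11]. Mironov [12] showed that $(\partial_x^2+\alpha_1\cos x+\alpha_0)^2-\alpha_1n(n+1)\cos x$ commutes with an operator of order $4n+2$, and our construction borrows his idea of a terminating recursion. Our proof of necessity adapts to operators the monodromy and residue tests of classical mechanics [13,14], using a Kazhdan-type filtration [15].

In Sec. II we state the classification. We construct the hidden observables in Sec. III and relate them to the spectrum in Sec. IV. Section V shows that the lattice depth must be quantized, and Sec. VI excludes all remaining cases, before we close with an outlook.

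## II. Collective Spin Hamiltonian

In the two-mode model [1,2], the $N_i$ atoms of species $i$ form a spin $\mathbf J_i$ of length $N_i/2$, and

$$
H=\sum_{i=1,2}\left[-2q\Omega_iJ_{zi}+u_{xi}J_{xi}+u_{yi}J_{yi}+\chi_i(J_{xi}^2+J_{yi}^2)\right]+2\chi_{12}(J_{x1}J_{x2}+J_{y1}J_{y2}).\tag{1}
$$

The real parameters are the rotation rates $\Omega_i$, the lattice amplitudes $u$ and the interaction strengths $\chi$. We assume that $\chi_1\chi_{12}\ne0$ and that the first species feels a lattice. A rotation about $z$ then gives $u_{y1}=0$ and $u_{x1}\neq0$. We measure energy in units of $\chi_1$ and define

$$
\rho=\frac{\chi_{12}}{\chi_1},\qquad v=\frac{u_{x1}}{2\chi_1},\qquad h=-\frac{2q\Omega_1}{\chi_1},
$$

$$
b=\frac{u_{x2}-iu_{y2}}{2\chi_1}-\rho v,\qquad \gamma=\frac{\chi_2}{\chi_1}-\rho^2,\qquad \eta=-\frac{2q(\Omega_2-\rho^2\Omega_1)}{\chi_1}.
$$

Write $\mathbf J=\mathbf J_1$, $\mathbf S=\mathbf J_2$, $C=\mathbf J^2$, $S_\perp^2=S_x^2+S_y^2$, and $a\circ a'=\frac12(aa'+a'a)$. We also use

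$$
X=J_++v,\quad Y=J_-+v,\quad Z=J_z,
$$

$$
\mathcal X=X+\rho S_+,\quad \mathcal Y=Y+\rho S_-,\quad \mathcal Z=Z+\rho^2S_z .
$$

Up to a constant,

$$
H=\mathcal X\circ\mathcal Y+h\mathcal Z+bS_++\bar bS_-+\gamma S_\perp^2+\eta S_z.\tag{2}
$$

Every finite matrix commutes with its spectral projectors, so we must say which observables count. Fix $N_2\ge1$. Let $\mathcal A$ be the algebra of polynomials in $\mathbf J$ whose coefficients are arbitrary operators on the second species. An identity in $\mathcal A$ is an identity valid for every $N_1$.

A *fourth observable*, next to $\mathbf J^2$, $\mathbf S^2$ and $H$, is an element of $\mathcal A$ that commutes with $H$ and is not a polynomial in $H$ and $C$. The operators $J_{z1}+J_{z2}$ and $\mathbf J_1\cdot\mathbf J_2$ of Ref. [2] belong to $\mathcal A$. We place no bound on the degree.

**Theorem.** *A fourth observable exists if and only if one of the following holds.*

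*(i) $b=\eta=0$, and either $\gamma=0$ or $N_2=1$.*

*(ii) $N_2=1$, $\Omega_1=\Omega_2=0$, and $\rho b=n(n+1)v$ for an integer $n\ge1$. The last condition means*

$$
u_{y2}=0,\qquad \frac{u_{x2}}{u_{x1}}=\frac{\chi_{12}}{\chi_1}+n(n+1)\frac{\chi_1}{\chi_{12}}.\tag{3}
$$

Case (i) is the Richardson-Gaudin family [3–5]. Its observable is

$$
Q=\rho(J_+S_-+J_-S_+)+2ZS_z+(\rho^2-1)\left(S_\perp^2+\frac{2v}{\rho}S_x+hS_z\right).
$$

To verify this, put $M=Z+S_z$. Up to Casimir operators, $H-Q=hM-M^2+2v(J_x+S_x/\rho)$. The terms of $[H-Q,Q]$ of order $v^0$ and $v^2$ vanish. Those of order $v$ cancel because of

$$
[J_++S_+/\rho,\;Q|_{v=0}]=\frac{\rho^2-1}{\rho}\,[M^2-hM,\;S_+]
$$

and its adjoint.

For the equal interactions of Ref. [2], case (i) requires identical lattices and rotation rates, and $Q=2\mathbf J_1\cdot\mathbf J_2$. Case (ii) becomes $u_{x2}/u_{x1}=n^2+n+1$.

## III. Hidden Observables of the Spin-Orbit Simulator

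Let $N_2=1$, let the lattices be at rest, and let $b$ be real. Dropping a constant,

$$
H=L+(\rho X+b)\sigma_-+(\rho Y+b)\sigma_+,\qquad L=X\circ Y.\tag{4}
$$

We will write the map $D=[H,\cdot\,]$ as a block triangular matrix and find its kernel.

Define $\mathsf Ea=H\circ a$. This operation commutes with $D$, so $D$ is linear over the ring $\mathcal R=\mathbb C[\mathsf E,C]$. The algebra $\mathcal A$ is a free $\mathcal R$-module, with a basis consisting of

$$
X^k,\quad Y^k,\quad t_k=X^k\circ Z,\quad Y^k\circ Z
$$

multiplied by $1,\sigma_\pm,\sigma_z$, where the duplicates at $k=0$ are counted once. Indeed, in top degree $\mathsf E$ and $C$ multiply by $XY$ and $XY+Z^2$, and these monomials form a basis of $\mathbb C[X,Y,Z]$ over $\mathbb C[XY,Z^2]$.

Two operations leave $H$ fixed:

- The half turn $\Pi$ about $x$ exchanges $X\leftrightarrow Y$ and $\sigma_+\leftrightarrow\sigma_-$, and reverses $Z$ and $\sigma_z$. We write $\widehat a=a+\Pi a$.
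- The map $\vartheta$ reverses the order of products, fixes $X,Y,\sigma_\pm$, and reverses $Z$ and $\sigma_z$.

Let $\mathcal A_+$ and $\mathcal A_-$ be the $\Pi$-invariant elements that are even and odd under $\vartheta$. Then $D$ maps $\mathcal A_+$ to $\mathcal A_-$. We give $X,Z,\sigma_\pm$ the weights $2,1,\pm1$ and order the bases as follows.

| Space | Basis elements | Weight |
|---|---|---|
| $\mathcal A_+$ | $1$ | $0$ |
| $\mathcal A_+$ | $\widehat{X^k}$, $k\ge1$ | $2k$ |
| $\mathcal A_+$ | $\widehat{X^{k+1}\sigma_-},\ \widehat{X^k\sigma_+},\ \widehat{t_k\sigma_z}$, $k\ge0$ | $2k+1$ |
| $\mathcal A_-$ | $\widehat{t_k}$, $k\ge1$ | $2k+1$ |
| $\mathcal A_-$ | $\widehat{t_{k+1}\sigma_-},\ \widehat{t_k\sigma_+},\ \widehat{X^{k+1}\sigma_z}$, $k\ge0$ | $2k+2$ |

From $[X,Y]=2Z$ and $[Z,X]=X-v$ we have $[Y,X^k]=-2kt_{k-1}$ and $[L,X^k]=-2kt_k$. Hence

$$
\begin{aligned}
D(X^k)&=-2k(t_k+\rho t_{k-1}\sigma_+),\\
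D(X^k\sigma_+)&=-2kt_k\sigma_+-(\rho X^{k+1}+bX^k)\sigma_z,\\
D(X^k\sigma_-)&=-2kt_k\sigma_--\rho kt_{k-1}+(bX^k+\rho\,Y\circ X^k)\sigma_z,\\
D(t_k\sigma_z)&=[L,t_k]\sigma_z+2(\rho t_{k+1}+bt_k)\sigma_--2(bt_k+\rho\,Y\circ t_k)\sigma_+ .
\end{aligned}\tag{5}
$$

The relations $[L,Z]=v(Y-X)$ and $Z^2=C-v^2-L+v(X+Y)$ give

$$
\begin{aligned}
[L,t_k]={}&-(2k+1)vX^{k+1}-2k(C-v^2)X^k+2k\,L\circ X^k\\
&-(2k-1)v\,Y\circ X^k+\tfrac k2[Z,[Z,X^k]].
\end{aligned}\tag{6}
$$

For $k\ge1$, the identity $Y\circ(X\circ a)=L\circ a+\frac14[[Y,a],X]$ removes $Y$:

$$
\begin{aligned}
Y\circ X^k&=L\circ X^{k-1}-\tfrac12(k-1)(X-v)X^{k-2},\\
Y\circ t_k&=L\circ t_{k-1}-(k-\tfrac12)t_{k-1}+(k-1)v\,t_{k-2}.
\end{aligned}\tag{7}
$$

Finally, Eq. (4) removes $L$:

$$
\begin{aligned}
(L\circ X^k)\sigma_z&=\mathsf E(X^k\sigma_z)-\rho kt_{k-1}\sigma_+,\\
(L\circ t_k)\sigma_+&=\mathsf E(t_k\sigma_+)-\tfrac12(\rho t_{k+1}+bt_k)-\tfrac\rho4(X-v)X^k\sigma_z .
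\end{aligned}\tag{8}
$$

We now symmetrize Eqs. (5)–(8), using $\widehat Z=\widehat{\sigma_z}=0$. The result is that $D$ raises the weight by at most one. Its diagonal block on weight $2k$ is the number $-2k$. On weight $2k+1$ the block is

$$
B_k=\begin{pmatrix}-2(k+1)&0&2\rho\\0&-2k&-2b\\b&-\rho&-(2k+1)v\end{pmatrix},\qquad
\det B_k=4(2k+1)\,[\rho b-k(k+1)v].\tag{9}
$$

For $k=0$ the last column is doubled, since $\widehat{Y\sigma_z}=-\widehat{X\sigma_z}$, $\widehat{Z\sigma_-}=-\widehat{Z\sigma_+}$ and $\widehat{(Y\circ Z)\sigma_+}=-\widehat{t_1\sigma_-}$.

Suppose that $\rho b=n(n+1)v$ with $n\ge1$. Then $B_n$ has a one-dimensional kernel, and all other blocks of positive weight are invertible numerical matrices. Starting from that kernel, back substitution cancels the commutator one weight at a time. It ends after $2n$ steps, because $\mathcal A_-$ has nothing below weight two. We obtain

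$$
F_n=\frac{\rho}{n+1}\widehat{X^{n+1}\sigma_-}-\frac bn\widehat{X^n\sigma_+}+\widehat{t_n\sigma_z}+\text{lower weights},\qquad [H,F_n]=0.\tag{10}
$$

By freeness, $F_n$ is not a polynomial in $H$ and $C$. This proves sufficiency in case (ii).

The operator $F_n$ is Hermitian, because the basis of $\mathcal A_+$ is Hermitian and all coefficients are real. The weight bound on $D$ still holds if $\mathsf E$ and $C$ are given weight two, so the degree of $F_n$ in $\mathbf J$ lies between $n+1$ and $2n+1$.

For $n=1$, where $\rho b=2v$, the three leading terms of Eq. (10) have the commutator

$$
2b\,\widehat{t_1\sigma_-}-2\rho\left(\mathsf E+\tfrac12+\tfrac{\rho^2}4\right)\widehat{Z\sigma_+}
+\left[\left(2+\tfrac{\rho^2}2\right)\mathsf E-2C+2v^2+b^2+\tfrac12+\tfrac{\rho^2}4\right]\widehat{X\sigma_z}.
$$

One inversion of the lowest block then gives

$$
\begin{aligned}
F_1={}&\tfrac\rho2(X^2\sigma_-+Y^2\sigma_+)+2bJ_y\sigma_y+\big((X+Y)\circ Z\big)\sigma_z\\
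&-\tfrac\rho b\left(H+\tfrac12+\tfrac{\rho^2}4\right)\circ(\rho X\sigma_-+\rho Y\sigma_++Z\sigma_z)\\
&+\tfrac2\rho\left(H-C+v^2+b^2+\tfrac14-\tfrac{\rho^4}{16}\right)\circ\sigma_x .
\end{aligned}\tag{11}
$$

## IV. Spectrum and Degeneracies

The triangular form also shows that the kernel of $D$ in $\mathcal A_+$ is exactly $\mathcal R\oplus\mathcal RF_n$. It contains $F_n^2$, so $F_n$ satisfies a monic quadratic equation over $\mathbb R[H,C]$. Completing the square gives an operator $G_n$, differing from $F_n$ by a polynomial in $H$ and $C$, with

$$
G_n^2=R_n(H,C)\tag{12}
$$

for a real polynomial $R_n$. Put $j=N_1/2$. On a level of energy $E$, the eigenvalues of $G_n$ are therefore among $\pm\sqrt{R_n(E,j(j+1))}$.

*Every level is at most doubly degenerate, and both signs occur on a degenerate level. Thus $\{\mathbf J_1^2,\mathbf J_2^2,H,G_n\}$ labels the states uniquely, except possibly at energies where $R_n$ vanishes.*

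To prove this, let $\mathcal V$ be the infinite-dimensional Verma module of highest weight $j$. The part of $H$ that lowers $Z$ is $J_-(v+\rho\sigma_+)$, and $v+\rho\sigma_+$ is invertible. Hence $\mathcal V\otimes\mathbb C^2$ is free of rank two over $\mathbb C[H]$, and $G_n$ acts on it by a polynomial $2\times2$ matrix $\mathsf G(E)$.

This matrix is not a multiple of the identity. Otherwise some $G_n-p(H)$ would annihilate the module. The annihilator is generated by $C-j(j+1)$, since a nonzero sum of terms $J_\pm^kp_k(Z)$ cannot vanish on infinitely many weights. But $C-j(j+1)$ does not divide the constant leading coefficients in Eq. (10).

A nonscalar $2\times2$ matrix with scalar square is traceless, so $\operatorname{tr}\mathsf G(E)=0$ for all $E$. The physical space is a quotient of $\mathcal V\otimes\mathbb C^2$. Each eigenspace of $H$ is then a quotient of the plane on which $\mathsf G(E)$ acts, and the claim follows.

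As an illustration, take equal interactions, $N_1=3$ and $u_{x2}=3u_{x1}$. The states $|J_x,\sigma_x\rangle=|\frac32,-\rangle,|\frac12,+\rangle,|{-\frac12},-\rangle,|{-\frac32},+\rangle$ span one parity sector of $\Pi$. With suitable phases and $c=\sqrt3/2$, Eq. (4) becomes

$$
H-v^2-\tfrac32=\begin{pmatrix}0&c&c&0\\c&1+4v&1&c\\c&1&1-4v&c\\0&c&c&0\end{pmatrix}.
$$

This matrix has rank two for every $v$. Two states of the same parity thus remain degenerate at all lattice depths. For small $v$, $F_1$ is dominated by $-(H+\frac34)\,\mathbf J\cdot\mathbf S/v$. It therefore separates the two states, which have total spins 1 and 2 at $v=0$.

## V. Quantization of the Lattice Depth

We turn to necessity. From now on $N_2$ and the parameters in Eq. (2) are arbitrary, and $F$ is a fourth observable.

We represent the first spin by differential operators, with $C$ a free parameter:

$$
J_+=y,\qquad Z=y\,\partial_y,\qquad J_-=y^{-1}(C-Z^2+Z).
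$$

Assign degree 2 to $y$ and $C$, degree 1 to $Z$, and degree $k$ to a matrix that raises $S_z$ by $k$. Then $J_-$ has degree zero. Rational functions of $y$ are expanded at infinity. The *symbol* of an operator is its part of top degree, with $Z$ replaced by a commuting variable $z$.

The symbol of $H$ is the scalar $E=C-z^2+vy$. At the next degree, the nonscalar part of $H$ is

$$
m=\rho yS_-+(b+\rho E/y)S_+ .
$$

If an operator has degree $d$ and symbol $f$, its commutator with $H$ has degree at most $d+1$. The component of that degree is $-\nabla f$, where

$$
\nabla f=f'-[m,f],\qquad y'=2zy,\qquad z'=vy.\tag{13}
$$

The prime is the derivative along a flow with time $\tau$, which conserves $E$ and $C$. With $\kappa^2=C-E$, its orbits are

$$
z=-\kappa\coth\kappa\tau,\qquad \xi\equiv vy=z^2-\kappa^2 .
$$

The symbol $f_0$ of $F$ obeys $\nabla f_0=0$, and we may assume that it is not scalar. A scalar $f_0$ is constant on orbits. At $y=1$ it is a polynomial in $E$ and $z$, and it is even in $z$ because $\pm z$ lie on the same orbit. It is therefore a polynomial in $E$ and $C$. Subtracting that polynomial in $H$ and $C$ lowers the degree of $F$. Degrees in $\mathcal A$ are bounded below by $-N_2$, so repetition leads to a nonscalar symbol.

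Fix a generic orbit, with $\lambda/\kappa$ not rational, where $\lambda^2=\kappa^2+\rho^2E$. Let $\Psi$ be a fundamental solution of $\Psi'=m\Psi$, taken in $SL_2$ and acting on the spin $\mathbf S$. Then

$$
\Phi=\Psi^{-1}f_0\Psi
$$

is constant and nonscalar. It commutes with the monodromy of $\Psi$, because $f_0$ is rational in $z$.

For spin one half, the solutions are $\psi=(\zeta/\sqrt{\rho y},\ \sqrt{\rho y}\,\phi)$ with $\zeta=\phi'+z\phi$ and

$$
\phi''=(\lambda^2+g\xi)\phi,\qquad g=\rho b/v\equiv\nu(\nu+1).\tag{14}
$$

This is the Pöschl-Teller equation. In the variable $z$, it has exponents $\pm\lambda/2\kappa$ at each of $z=\pm\kappa$, and solutions behaving as $z^\nu$ and $z^{-\nu-1}$ at infinity.

The two finite monodromy matrices have eigenvalues $e^{\pm i\pi\lambda/\kappa}$, so each generates a Zariski-dense subgroup of a maximal torus. If the two tori differed, $\Phi$ would commute with a Borel subalgebra and would be scalar. Hence they coincide, and the product of the two matrices has eigenvalues $1$ or $e^{\pm2\pi i\lambda/\kappa}$. The behavior at infinity requires the eigenvalues $e^{\pm2\pi i\nu}$. Since $\lambda/\kappa$ can be varied, $\nu$ is an integer:

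$$
\rho b/v=g=n(n+1),\qquad n=0,1,2,\dots\tag{15}
$$

The condition on the lattice depth is thus the condition that the potential in Eq. (14) be reflectionless.

## VI. Absence of Further Observables

### A. A residue test

Under Eq. (15), two independent solutions are

$$
\phi_+=(\partial_\tau+nz)\cdots(\partial_\tau+z)e^{\lambda\tau},\qquad \phi_-(\tau)=(-1)^n\phi_+(-\tau).
$$

Write $\phi_\pm=\phi_1\pm\phi_2$. Here $\phi_1=O(\tau^{-n})$ has parity $(-1)^n$, and $\phi_2=O(\tau^{n+1})$ has the opposite parity. We build the columns of $\Psi$ from $\phi_1$ and $\phi_2$. The monodromy is diagonal on $\phi_\pm$, so $\Phi$ commutes with $S_x$.

Suppose that a matrix $f_1$, rational in $z$, satisfies

$$
\nabla f_1=[P,f_0].\tag{16}
$$

Then $(\Psi^{-1}f_1\Psi)'=[\Psi^{-1}P\Psi,\Phi]$. A derivative has no residue, so $\Phi$ commutes with

$$
\mathcal N=\operatorname{Res}_{\tau=0}\Psi^{-1}P\Psi .
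$$

We will need two perturbations $P$, alone or added together:

$$
P_k=\xi^{-k}S_z\quad(k=0,1),\qquad
P_*=\gamma S_z^2+\frac\rho y\left(b+\frac{\rho E}{y}\right)S_+^2+\frac{m^2}{4z^2}.\tag{17}
$$

To compute $\mathcal N$, identify a traceless $2\times2$ matrix $a$ with the quadratic form $\det(a\psi,\psi)$. This identification is $SL_2$-equivariant and gives

$$
S_z\mapsto\phi\zeta,\qquad S_+\mapsto\rho y\phi^2,\qquad S_-\mapsto-\zeta^2/(\rho y).
$$

Symmetrized quadratics in $\mathbf S$ become quartic forms, with only their scalar part lost. Thus $P_k\mapsto\xi^{-k}\phi\zeta$, and $P_*$ maps to

$$
W=\gamma\phi^2\zeta^2+\rho^2U\phi^4+\frac{\mu^2}{4z^2},\qquad U=g\xi+\lambda^2-\kappa^2,\quad \mu=U\phi^2-\zeta^2.\tag{18}
$$

Insert $\phi=c_1\phi_1+c_2\phi_2$. Terms even in $\tau$ have no residue, and the terms in $c_2^2$ and $c_1c_2^3$ are regular. Only $c_1^2$ survives for $P_k$, and only $c_1^3c_2$ for $P_*$. Up to a scalar, therefore,

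$$
\mathcal N=a_1S_-+a_2\,S_z\circ S_- ,
$$

where $a_1$ comes from $P_k$ and $a_2$ from $P_*$.

*We must have $a_1=0$, and also $a_2=0$ if $N_2\ge2$.* In the eigenbasis $|s\rangle$ of $S_x$, the matrix $\Phi$ is diagonal, and it has equal entries on any two states linked by $\mathcal N$. The link from $s$ to $s+1$ is a nonzero multiple of $a_1+a_2(s+\frac12)$. The link from $s$ to $s+2$ is a nonzero multiple of $a_2$.

If $a_2\ne0$ and $N_2\ge2$, all second-neighbor links are present, along with at least one first-neighbor link. If $a_2=0$ or $N_2=1$, a nonzero $a_1$ supplies all first-neighbor links. Either way $\Phi$ would be scalar, a contradiction.

It remains to evaluate $a_1$ for $P_k$. The product $\omega=\phi_+\phi_-$ is a polynomial $\sum_{l=0}^nr_l\xi^l$. It obeys $\omega'''=4(\lambda^2+g\xi)\omega'+2g\xi'\omega$, which gives

$$
2l(l^2\kappa^2-\lambda^2)\,r_l=(2l-1)\,[g-l(l-1)]\,r_{l-1}.
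$$

Hence $r_0\ne0$, and $r_1\neq0$ when $n\ge1$. Polarizing the quadratic form on $\phi_\pm$ and using $z\,d\tau=d\xi/2\xi$, we find

$$
a_1\propto\operatorname{Res}_{\tau=0}\ \xi^{-k}\left(\tfrac12\omega'+z\omega\right)=-(k+1)r_k.\tag{19}
$$

So $P_0$ can never appear in Eq. (16), and $P_1$ cannot appear when $n\geq1$.

### B. The next order

We first remove $h$ from the highest orders. We have $[\mathcal X,\mathcal Y]=2\mathcal Z$, and $[\mathcal Z,\mathcal X]=y+\rho^3S_+$ commutes with $\mathcal X$. It follows that $[\mathcal X\circ\mathcal Y,\ln\mathcal X]=-2\mathcal Z$.

The conjugation $\tilde a=\mathcal X^{-h/2}a\,\mathcal X^{h/2}$ keeps coefficients rational in $y$ and preserves symbols. It yields

$$
\tilde H=\mathcal X\circ\mathcal Y+\tfrac{h^2}4(y+\rho^3S_+)\mathcal X^{-1}+bS_++\bar b\tilde S_-+\gamma\tilde S_\perp^2+\eta\tilde S_z.\tag{20}
$$

Apart from a constant and terms of negative degree, this is Eq. (2) with $h=0$.

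Next we factor $\tilde H-E=T(Z-K)$. Here $E$ is a parameter of degree two, $z^2=C-E+vy$, and $K=z+K_0+K_{-1}+\cdots$ is a formal series of matrices of decreasing degree. The factorization holds if $\tilde H-E$ vanishes under $Z\to K$ and $Z^2\to K^2+\dot K$, where the dot is $y\partial_y$. Each order determines one term of $K$ by division by $2z$, so all terms are rational in $z$. The first two orders are

$$
2zK_0=m-\dot z,
$$

$$
2zK_{-1}=-K_0^2-\dot K_0+\frac\rho yS_+(z-m)-(\gamma+\rho^2)S_z^2+\eta S_z+\text{scalar}.
$$

Modulo scalars, we have the three identities

$$
K_0^2+\dot K_0=\frac{m^2}{4z^2}+\nabla\frac m{4z^2},\qquad S_+S_-=S_z-S_z^2,\qquad \nabla\frac{S_+}y=2\rho S_z-\frac{2z}yS_+ .
$$

They give

$$
2zK_{-1}=\eta P_0-P_*-\nabla\left(\frac m{4z^2}+\frac{\rho S_+}{2y}\right)+\text{scalar}.\tag{21}
$$

Let $f=f_0+f_1+\cdots$ be the remainder of $\tilde F$ on right division by $Z-K$, arranged by decreasing degree. Modulo left multiples of $Z-K$,

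$$
0\equiv\tilde F(\tilde H-E)=(\tilde H-E)\tilde F\equiv T(\dot f-[K,f]).
$$

In top degree, $T$ acts on remainders as multiplication by $-2z$. Therefore $\dot f=[K,f]$, and its second order reads $\nabla f_1=[2zK_{-1},f_0]$.

The $\nabla$ term of Eq. (21) can be absorbed into $f_1$, because $\nabla f_0=0$. This leaves Eq. (16) with $P=\eta P_0-P_*$. The residue test now gives

$$
\eta=0,\qquad\text{and}\qquad \operatorname{Res}_{\tau=0}W(\phi_+)=0\quad\text{if }N_2\ge2.\tag{22}
$$

### C. Two or more atoms

The residue in Eq. (22) is a polynomial in $\lambda$ and $\kappa^2$, so it vanishes identically. We set $\kappa=1$ and examine two values of $\lambda$.

The poles of $W$ at $z=0$ never contribute. Equation (14) gives $\mu'=-2z[\zeta^2+(\lambda^2-1)\phi^2]$, and $z$ is odd about each of its zeros, so the residues there vanish.

First take $\lambda=-\frac12$. Since $e^{-2\tau}=(z+1)/(z-1)$, the form $W\,d\tau$ is rational in $z$, with poles only at $0$, $1$ and $\infty$. Its residue at $z=1$ must therefore vanish. Near that point, after normalization, Eq. (14) gives

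$$
\phi=\xi^{-1/4}(1+\beta\xi+\cdots),\qquad \beta=\tfrac18(4g+1),
$$

$$
\zeta=\tfrac z2\,\xi^{-1/4}(1+5\beta\xi+\cdots),\qquad \mu=-\xi^{-1/2}\left[1+(g+\tfrac34)\xi+\cdots\right].
$$

With $d\tau=d\xi/(2z\xi)$ and $z=1+\xi/2+\cdots$, the three terms of $W$ have residues $\gamma(3g+1)/4$, $-\rho^2g/4$ and $g/4$. Thus

$$
(3g+1)\gamma=g(\rho^2-1).\tag{23}
$$

For $n=0$ this gives $\gamma=0$. Equations (15) and (22) give $b=\eta=0$, so we are in case (i).

For $n\ge1$, take $\lambda=n$. Then $\phi_+\propto\xi^{n/2}$, and

$$
\zeta=(n+1)z\phi,\qquad U=(n+1)(nz^2-1),\qquad \mu=-(n+1)(z^2+1)\phi^2 .
$$

For general $\lambda$ we have $W(\tau+i\pi)=e^{4\pi i\lambda}W(\tau)$. At $\lambda=n$, therefore, $\partial_\lambda W$ increases by $4\pi iW$ under this shift. It also decays as $\operatorname{Re}\tau\to\pm\infty$, because $\phi_+=O(e^{-n|\tau|})$ and $\partial_\lambda\phi_+=O(|\tau|e^{n|\tau|})$.

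Integrate $\partial_\lambda W$ around a horizontal strip of height $\pi$ containing $\tau=0$. All its residues vanish, so $\int W\,d\tau=0$ along $\operatorname{Im}\tau=\pi/2$, with the path indented at $z=0$. In terms of $z$,

$$
\int_{-1}^1(1-z^2)^{2n-1}\left[\gamma(n+1)z^2+\rho^2(nz^2-1)+\frac{n+1}4\left(z^2+2+z^{-2}\right)\right]dz=0 .
$$

Integration by parts shows that $z^2$ and $z^{-2}$ have the averages $1/(4n+1)$ and $1-4n$ for this weight. Hence

$$
\gamma=\frac{3n+1}{n+1}\rho^2+4n^2-2n-1>\rho^2 .
$$

But Eq. (23) gives $\gamma<\rho^2/3$. Since $\rho$ is real and nonzero, these are incompatible. No $n\ge1$ is possible when $N_2\ge2$.

### D. One atom in a rotating lattice

For $N_2=1$ we know that $\eta=0$ and that Eq. (15) holds. If $n=0$ we are in case (i). Let $n\ge1$ and suppose that $h\ne0$.

Extend $\vartheta$ to differential operators by requiring it to fix $y$ and $C$. We have

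$$
\tilde S_-=S_--2\epsilon S_z-\epsilon^2S_+,\qquad \epsilon=\frac{\rho h}{2X}.
$$

Equation (20) thus splits into a $\vartheta$-even part $H_e$ and the odd part $A=-\rho bhS_z/X$. The operator $A$ has degree $-2$, and its symbol $A_0$ is a nonzero multiple of $P_1$.

On a generic orbit, the rational solutions of $\nabla f=0$ are spanned by the identity and one traceless matrix. The off-diagonal entries of the latter are proportional to $y\phi_+\phi_-$ and $\zeta_+\zeta_-/y$, which are even in $z$. Its diagonal entries are proportional to $\omega'+2z\omega$, which is odd. Every symbol annihilated by $\nabla$ is therefore $\vartheta$-even.

Split $\tilde F=F_e+F_o$ in the same way, so that $F_e$ has symbol $f_0$. The even part of $[\tilde H,\tilde F]=0$ is

$$
[H_e,F_o]+[A,F_e]=0 .
$$

The second term has symbol $[A_0,f_0]$, which is nonzero because $f_0$ has off-diagonal entries. So $F_o\neq0$. Its symbol $f_o$ is odd, and hence $\nabla f_o\ne0$.

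The leading terms must cancel, which gives $\nabla f_o=[A_0,f_0]$. This is Eq. (16) with $P\propto P_1$, and Eq. (19) excludes it. Therefore $h=0$. Together with $\eta=0$ this gives $\Omega_1=\Omega_2=0$, which is case (ii). The proof of the theorem is complete.

## VII. Outlook and Conclusions

We have determined when the full Hamiltonian of two species in a ring has a fourth polynomial observable. For the hyperfine simulator with $N_2\ge2$, no observable of any degree exists outside the Richardson-Gaudin family. The spin-orbit simulator has in addition a hidden observable at each lattice depth in Eq. (3). Rotating the lattice or adding a second atom destroys it.

The theorem also covers observables that are polynomial in both spins and independent of both particle numbers. If all three interaction strengths are nonzero, either species can serve as the first. Such an observable then exists only when both lattices are off, so that $J_{z1}+J_{z2}$ is conserved, or in case (i) with $\gamma=0$.

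We have not treated $\chi_1=0$, where the central spin models of Refs. [6,7] arise, or a fixed $N_2$ with a lattice acting on the second species alone. Nor have we obtained closed expressions for the energies in case (ii). Equation (12) attaches a hyperelliptic curve to each particle number, which may offer a route to them.

Within the two-mode model, the prediction for equal interactions requires only a fixed ratio of lattice depths. Four atoms already display the degeneracy found in Sec. IV.
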